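# Dual control with an unknown control direction: an existence theorem and the absence of instantaneous learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bayesian linear-quadratic control of $dq=au\,dt+dW$ when the sign $a=\pm1$ is unknown. Carruth, Eggl, Fefferman and Rowley conjectured that the optimal cost is not attained because, on one side of a free boundary, the controller would like to use an infinite control and learn instantly. We prove that there is no such region. For every horizon and initial state, instantaneous learning is strictly suboptimal and a square-integrable optimal control exists in the wide sense. The Bellman equation holds almost everywhere with a finite minimizer. We also solve the stationary equation explicitly and show that the optimal regret converges to twice the entropy of the prior as the horizon grows.

**AMS classification:** 93E20, 93E35, 93E11, 49L20.

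## 1 Introduction

We consider a controller who does not know in which direction her control acts. The state follows
$$dq_t=a\,u_t\,dt+dW_t,\qquad q_0=x,$$
where $W$ is a Brownian motion and $a\in\{-1,1\}$ is an unobserved random variable with mean $\mu$. The controller observes $q$ and minimizes
$$J=\mathbb E\int_0^T(q_t^2+u_t^2)\,dt \tag{1.1}$$
over unbounded controls. The control steers the state and also produces information on $a$. A control of size $N$ used for a time $N^{-2}$ has a cost of order one and yields information of order one, while $q$ hardly moves. The cost therefore does not stop minimizing sequences from developing impulses.

The problem was posed, for $x=\mu=0$, by Carruth, Eggl, Fefferman and Rowley [4, 5]. Their conjectures in [5] can be summarized as follows.

- **(C1)** The infimum is not attained, because in some regime one would like to take $u=\pm\infty$ and obtain instant information.
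- **(C2)** Nearly optimal controls are functions of time, position and posterior probability.
- **(C3)** A free boundary separates a region $\Omega_0$, where one would like $u=\pm\infty$, from a region governed by a Bellman equation. Using a large constant control in $\Omega_0$ is asymptotically optimal.

Our first contribution is Theorem 3.1, which shows that the conjectured regime does not exist. No instantaneous experiment is optimal at any state, and the set where the Bellman equation degenerates is Lebesgue-null. The strategies in (C3) stay bounded away from optimality when started in the interior of $\Omega_0$. The infimum of (1.1) is always attained by a square-integrable control. We also prove a sample-and-hold version of (C2).

Existence is meant in the wide sense of [2, 12], where the controller may use auxiliary randomness that carries no information on $a$. We show that this class has the same infimum as the class of [4], where randomization is by independent coin flips. We do not claim that the infimum is attained in that smaller class. Thus (C1) is false for wide-sense controls, and the reason proposed for it is false for both classes.

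Our second contribution is an explicit solution for long horizons. The stationary optimal feedback is $u=-q/m$, where $m$ is the posterior mean of $a$. The additional cost of not knowing $a$ converges to twice the entropy of the prior, which gives $2\log2$ in the case considered in [4, 5].

The conflict between steering and learning goes back to Feldbaum [11]; see [1] for a numerical study of an integrator with unknown gain. The closest rigorous result is due to Beneš, Karatzas and Rishel [2]. For controls in $[-1,1]$ and no control cost, they find a wide-sense optimal law and show that no strict-sense law is optimal. Viscosity characterizations and nearly optimal controls for Bayesian adaptive problems are given in [6, 7]. For unknown gains, see also [3] on bounded multiplicative regret, [14] on sharp minimax laws, and [19] on adversarial noise in discrete time.

The classical compactness method [10] does not apply to (1.1), since the cost grows no faster than the diffusion coefficient of the posterior. Instead we differentiate a regularized Bellman equation along its optimal paths, and derive two estimates that prevent the control from concentrating. As far as we know, none of (C1)–(C3) has been decided in the literature.

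Section 2 formulates the problem. Section 3 states and proves the existence theorem. Section 4 treats long horizons, and Section 5 concludes. Two analytic proofs are postponed to Appendix A.

## 2 The control problem

We work with the filtered form of the problem. Throughout, $m\in(-1,1)$ and $y\in\mathbb R$ are related by $m=\tanh y$, and we use either as a coordinate.

**Definition 2.1.** Let $T>0$, $x\in\mathbb R$ and $\mu\in(-1,1)$. A *strategy* from $(T,x,\mu)$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $\nu$, and a progressively measurable process $u$ with $\mathbb E\int_0^Tu_t^2dt<\infty$. The state solves
$$dq_t=m_tu_t\,dt+d\nu_t,\qquad dm_t=(1-m_t^2)u_t\,d\nu_t,\qquad (q_0,m_0)=(x,\mu). \tag{2.1}$$
Equivalently, $dy=mu^2dt+u\,d\nu=u\,dq$. The cost $J$ is given by (1.1), and $V(T,x,\mu)$ is its infimum over all strategies.

**Remark 2.2.** Suppose that, in the original model, $u$ is a non-anticipative functional of $q$ and of independent coin flips, with finite cost. Then the posterior mean $m$ and the innovation $\nu$ satisfy (2.1); see [17, Ch. 9].

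Conversely, given a strategy, adjoin a variable $a$ with $\mathbb P(a=1\mid\mathcal F_T)=(1+m_T)/2$. The conditional law given $a$ has density process $(1+am_t)/(1+a\mu)$. By Girsanov's theorem, $q-x-a\int u\,dt$ is a Brownian motion under this law. The likelihood ratio of the two signs is $\exp(2\int u\,dq)$, so the filtration contains no further information on $a$. These are the wide-sense controls.

Set $\psi(m)=m\operatorname{artanh}m=y\tanh y$. This function is familiar from sequential testing [20].

**Lemma 2.3.** *For every strategy and all stopping times $\theta_1\le\theta_2\le T$,*
$$\mathbb E\int_{\theta_1}^{\theta_2}u_t^2\,dt=\mathbb E\big[\psi(m_{\theta_2})-\psi(m_{\theta_1})\big].$$

*Proof.* Apply Itô's formula, noting that $\psi_y$ is bounded and $\frac12\psi_{yy}+m\psi_y=1$. ∎

The lemma gives the price of an infinite control.

**Definition 2.4.** An *instantaneous experiment* at belief $\mu$ is a random variable $M\in(-1,1)$ with mean $\mu$. It replaces $\mu$ by $M$, leaves time and position unchanged, and costs $\mathbb E\psi(M)-\psi(\mu)$.

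Hence every non-constant experiment is strictly suboptimal at $(T,x)$ exactly when $V(T,x,\cdot)+\psi$ is strictly convex in $m$.

## 3 An existence theorem

### 3.1 The Bellman equation and the main result

Let $\tau$ denote the remaining time. For a function $w(\tau,q,m)$ put
$$A[w]=1+\tfrac12w_{yy}+mw_y,\qquad B[w]=mw_q+w_{qy},\qquad C[w]=\tfrac12w_{qq}+q^2-w_\tau .$$
The formal Bellman equation is
$$\inf_{u\in\mathbb R}\big\{A[V]u^2+B[V]u+C[V]\big\}=0 .$$
We have $A[V]=\frac12(1-m^2)^2(V+\psi)_{mm}$. Where $A[V]>0$, the minimizer is $-B[V]/(2A[V])$. Where $A[V]=0$, information costs exactly what it is worth. The set $\{A[V]=0\}$ is therefore the natural candidate for $\Omega_0$.

**Theorem 3.1.** *Let $T>0$, $x\in\mathbb R$ and $\mu\in(-1,1)$.*

1. *There is a strategy from $(T,x,\mu)$ with $J=V(T,x,\mu)$.*
2. *The function $m\mapsto V(T,x,m)+\psi(m)$ is strictly convex.*
3. *The derivative $V_\tau$ and the second derivatives of $V$ in $(q,m)$ are locally bounded. Almost everywhere, $A[V]>0$ and*
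$$V_\tau=\tfrac12V_{qq}+q^2-\frac{B[V]^2}{4A[V]} .$$
4. *The infimum is unchanged if $u$ is required to be bounded, piecewise constant and a non-anticipative functional of $q$ alone.*

**Corollary 3.2.** *Fix $0<r<\min(T,1-|\mu|)$. Let $u^N$ be strategies from $(T,x,\mu)$ such that $|u^N_t|\ge N$ until the first time $\theta$ at which $\max(t,|q_t-x|,|m_t-\mu|)=r$. Then $\liminf_{N\to\infty}J(u^N)>V(T,x,\mu)$.*

### 3.2 A regularized problem

For $\varepsilon\in(0,1]$ we give the controller a second observation channel. The control is $\mathbf u=(u,v)$, the Brownian motion $\boldsymbol\nu=(\nu^1,\nu^2)$ is planar, and
$$dq=mu\,dt+d\nu^1,\qquad dy=m|\mathbf u|^2dt+\mathbf u\cdot d\boldsymbol\nu. \tag{3.1}$$
The running cost is $\ell_\varepsilon=q^2+u^2+(v-\varepsilon)^2$. Lemma 2.3 holds with $|\mathbf u|^2$ in place of $u^2$. The original dynamics correspond to $v=0$.

**Proposition 3.3.** *There is a function $V^\varepsilon\in C^\infty((0,\infty)\times\mathbb R\times(-1,1))$, even in $q$, such that $A=A[V^\varepsilon]$, $B=B[V^\varepsilon]$ and $C=C[V^\varepsilon]+\varepsilon^2$ satisfy*
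$$AC=\tfrac14B^2+\varepsilon^2,\qquad 0<A\le1,$$
*and*
$$0\le V^\varepsilon\le\tau q^2+\tfrac12\tau^2,\qquad V^\varepsilon_\tau\ge0,\qquad V^\varepsilon_{qq}\le2\tau .$$

*Proof.* See Appendix A. ∎

Write
$$\Theta=V^\varepsilon_\tau,\quad P=V^\varepsilon_q,\quad \Gamma=V^\varepsilon_{qq},\quad S=P-mB,\quad \Lambda=\tau+q^2+1 .$$
The proposition gives
$$\varepsilon^2\le C\le\Lambda,\quad A\ge\varepsilon^2/\Lambda,\quad B^2\le4A\Lambda,\quad \Theta\le\tau+q^2,\quad \Gamma\ge2(\Theta-q^2). \tag{3.2}$$
Define the feedback $\mathbf u^\varepsilon=(-B/2,\varepsilon)/A$. Then $A|\mathbf u^\varepsilon|^2=C$, and for every $\mathbf u$,
$$A|\mathbf u|^2+Bu-2\varepsilon v+C=A|\mathbf u-\mathbf u^\varepsilon|^2. \tag{3.3}$$

**Lemma 3.4 (Verification).** *For every square-integrable control and every $\mathcal F_0$-measurable initial belief, the process*
$$V^\varepsilon(T-t,q_t,m_t)+\int_0^t\ell_\varepsilon\,ds$$
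*is a submartingale on $[0,T]$. The feedback $\mathbf u^\varepsilon$ defines a square-integrable control, for which this process is a martingale.*

*Proof.* By Itô's formula, the drift of the process is the expression in (3.3). For a square-integrable control, $\mathbb E\sup_tq_t^2<\infty$, so the process is dominated by an integrable variable.

Under the feedback, (3.1) has a solution up to an explosion time, and the process is a non-negative local martingale. Fatou's lemma bounds $\mathbb E\int\ell_\varepsilon\,dt$, and hence $\mathbb E\int|\mathbf u^\varepsilon|^2dt$, up to that time. So $q$ and $y$ do not explode. ∎

We call this solution the *optimal system*. In the rest of Sections 3.2 and 3.3, $\mathbf u=(u,v)$ stands for $\mathbf u^\varepsilon$. Let $e_1=(1,0)$ and $X\varphi=\varphi_qe_1+\varphi_y\mathbf u$. Along the optimal system, the martingale part of $\varphi(T-t,q_t,y_t)$ is $\int X\varphi\cdot d\boldsymbol\nu$.

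**Lemma 3.5.** *Along the optimal system, the drifts of $\Theta,P,\Gamma,A,B$ are, respectively,*
$$0,\qquad -2q,\qquad 2A|\mathbf u_q|^2-2,\qquad A|\mathbf u_y|^2,\qquad 2A\,\mathbf u_q\cdot\mathbf u_y-2mq. \tag{3.4}$$
*Moreover,*
$$2A_q=B_y-S, \tag{3.5}$$
$$XA=-A\mathbf u_y-\tfrac12Se_1,\qquad XB=S\mathbf u-2A\mathbf u_q, \tag{3.6}$$
$$XP=2(\Theta-q^2-\varepsilon^2)e_1+2\varepsilon(v,-u)-mP\mathbf u. \tag{3.7}$$

*Proof.* Let $G=(V^\varepsilon+\psi)\cosh y$. Then $G_{yy}-G=2A\cosh y$ and $G_{qy}=B\cosh y$. Identity (3.3) says that
$$G_\tau=\min_{\mathbf u}\big\{\mathcal M^{\mathbf u}G+(q^2+\varepsilon^2-2\varepsilon v)\cosh y\big\},\qquad \mathcal M^{\mathbf u}=\tfrac12\partial_{qq}+u\partial_{qy}+\tfrac12|\mathbf u|^2(\partial_{yy}-1).$$
For fixed $\mathbf u$, the operator $\mathcal M^{\mathbf u}$ has constant coefficients, and $\mathcal M^{\mathbf u}(\varphi\cosh y)/\cosh y$ is the generator of (3.1) applied to $\varphi$.

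The Hessian in $\mathbf u$ of the minimand is $2A\cosh y$ times the identity. So a first derivative of the minimum is computed with $\mathbf u$ frozen, and a second derivative $\partial_i\partial_j$ has the extra term $-2A\cosh y\,\partial_i\mathbf u\cdot\partial_j\mathbf u$. Applying $\partial_\tau$, $\partial_q$, $\partial_{qq}$, $\partial_{yy}-1$ and $\partial_{qy}$ gives (3.4).

Identity (3.5) follows from $B=P_y+mP$ and $2A_q=P_{yy}+2mP_y$. Differentiating $A\mathbf u=(-B/2,\varepsilon)$ in $y$ and in $q$, and using (3.5), gives (3.6).

Finally, $XP=\Gamma e_1+(B-mP)\mathbf u$. Here $B\mathbf u=(-2Au^2,-2\varepsilon u)$ and $\Gamma=2(\Theta+Au^2+\varepsilon v-q^2-\varepsilon^2)$, which gives (3.7). ∎

### 3.3 Estimates independent of the regularization

Fix $0<\tau_0<T$ and $R>1$, and let $D=\{\tau_0\le\tau\le T,\ |q|\le R\}$. The letters $c$ and $K$ denote positive constants that may depend on $D$ but not on $\varepsilon$ or on the point of $D$.

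**Lemma 3.6.** *Everywhere, $qP\ge0$ and $|P|\le2\tau|q|$. On $D$, we have $\Theta\ge c$ and $|P|\ge c|q|$.*

*Proof.* Let $r=\min(\tau,1/8)$ and $0<h\le r$, and consider the optimal system with horizon $\tau+h$. By Lemma 3.4,
$$V^\varepsilon(\tau+h,\cdot)-V^\varepsilon(\tau,\cdot)\ge\mathbb E\int_\tau^{\tau+h}q_t^2dt .$$
For $t\in[\tau,\tau+h]$ put $s=t-r$. At time $s$ the remaining time is at most $2r$, so $\mathbb E\int_s^tu^2\le2r(\mathbb Eq_s^2+r)$. Therefore
$$\|q_t\|_2\ge\|q_s+\nu^1_t-\nu^1_s\|_2-\Big\|\int_s^tmu\Big\|_2\ge(1-\sqrt2\,r)(\mathbb Eq_s^2+r)^{1/2}\ge\sqrt{r/2}.$$
Thus $\Theta\ge r/2$.

Since $V^\varepsilon\ge0$ and $\Gamma\le2\tau$, we have $P^2\le4\tau V^\varepsilon$. Also $P=0$ at $q=0$. For $q>0$, (3.4) then gives
$$P=\mathbb E\int_0^{\theta\wedge\tau}2q_t\,dt\ge0, \tag{3.8}$$
where $\theta$ is the hitting time of zero. The bound $|P|\le2\tau|q|$ follows from $\Gamma\le2\tau$ and symmetry.

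By (3.2), $\Gamma\ge c$ on the part of $D$ where $|q|\le q_1$, for some $q_1>0$. Hence $|P|\ge c|q|$ there. For $q_1\le q\le R$ we have $\mathbb E\sup_{t\le h}|q_t-q|^2\le Kh$. For a fixed small $h\le\tau_0$, the process therefore stays above $q/2$ on $[0,h]$ with probability at least $1/2$. Then (3.8) gives $P\ge hq/2$. ∎

**Lemma 3.7.** *Let $d>0$ and $[\bar m-d,\bar m+d]\subset(-1,1)$, and put $U^\varepsilon=V^\varepsilon+\psi$. For $(\tau,q)\in D$,*
$$U^\varepsilon(\tau,q,\bar m+d)+U^\varepsilon(\tau,q,\bar m-d)-2U^\varepsilon(\tau,q,\bar m)\ge c\,q^2,$$
*where $c$ also depends on $\bar m$ and $d$.*

*Proof.* Take a smooth function $\chi(y)\not\equiv0$ supported where $|m-\bar m|<d/2$, and set $\alpha(q)=\int A\chi^2dy$. The left-hand side is at least $c\,\alpha(q)$.

Since $A_{qq}=\frac12\Gamma_{yy}+m\Gamma_y$, integration by parts gives $|\alpha''|\le K$ for $|q|\le R+1$. As $0\le\alpha\le K$, Taylor's formula yields $|\alpha'|\le K\sqrt\alpha$ for $|q|\le R$. By (3.5),
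$$\int P\chi^2dy=\int B\chi\,(m\chi-2\chi')\,dy-2\alpha'.$$
The right-hand side is at most $K\sqrt\alpha$ in absolute value, because $B^2\le KA$. Lemma 3.6 now gives $c|q|\le K\sqrt\alpha$. ∎

The next proposition is the core of the proof. It says that the control can concentrate only at time zero.

**Proposition 3.8.** *Consider the optimal systems from a fixed $(T,x,\mu)$, and let $t_0\in(0,T)$. The laws of the processes $\mathbf u^\varepsilon$ are tight in $L^2(t_0,T;\mathbb R^2)$. Their second components tend to zero in that space, in probability, as $\varepsilon\to0$.*

*Proof.* By Lemma 3.4 there is $K_0=K_0(T,x)$ such that, for all $\tau_0\in(0,T)$,
$$\mathbb E\int_0^T|\mathbf u|^2dt+\mathbb E\sup_tq_t^2\le K_0,\qquad \mathbb E\int_{T-\tau_0}^T|\mathbf u|^2dt\le K_0\tau_0. \tag{3.9}$$
Take $\tau_0<T-t_0$ and $R>\max(1,|x|)$, and let $\sigma=(T-\tau_0)\wedge\inf\{t:|q_t|\ge R\}$. By (3.9), it suffices to prove the claims for $\mathbf u\,\mathbf 1_{[0,\sigma]}$ and then let $\tau_0\to0$ and $R\to\infty$.

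*Step 1: square integrability.* The functions $\Theta,P,\Gamma,A,B$ are bounded by $K$ on $D$. Applying (3.4) to $\Theta$, $A$ and $\Gamma$, with localization, gives
$$\mathbb E\int_0^\sigma\big(|\mathbf u|^2+|X\Theta|^2+A|\mathbf u_y|^2+A|\mathbf u_q|^2\big)dt\le K. \tag{3.10}$$
By (3.4) and (3.6), the drift of $(A,B)$ has expected total variation at most $K$ on $[0,\sigma]$. Its martingale part has expected quadratic variation at most $K$.

*Step 2: $A$ and $q$ are not small at the same time.* Define
$$Z=A+\frac{P^2}{8\Theta}.$$
By (3.2) and Lemma 3.6, $c(A+q^2+\varepsilon^2)\le Z\le K$ on $D$. Since $(P,\Theta)\mapsto P^2/\Theta$ is convex, the drift of $Z$ is at least
$$A|\mathbf u_y|^2-\frac{qP}{2\Theta}\ge A|\mathbf u_y|^2-KZ .$$
The coefficient $1/8$ is chosen so that the terms $\mp\frac12Pe_1$ coming from (3.6) and (3.7) cancel. We obtain $XZ=-A\mathbf u_y+\mathbf e$, with
$$\mathbf e=\frac{mB}{2}e_1-\frac{P(q^2+\varepsilon^2)}{2\Theta}e_1+\frac{\varepsilon P}{2\Theta}(v,-u)-\frac{mP^2}{4\Theta}\mathbf u-\frac{P^2}{8\Theta^2}X\Theta .$$
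As $|B|\le2A|\mathbf u|$, we have $|\mathbf e|\le KZ(1+|\mathbf u|+|X\Theta|)$. Using $A\le Z$, the drift of $\log Z$ is at least
$$\frac{A|\mathbf u_y|^2}{Z}-K-\frac{A^2|\mathbf u_y|^2+|\mathbf e|^2}{Z^2}\ \ge\ -K\big(1+|\mathbf u|^2+|X\Theta|^2\big). \tag{3.11}$$

For $\kappa\in(0,1)$, let $\rho=\sigma\wedge\inf\{t:|q_t|\ge\kappa\}$. Itô's formula for $q^2$ gives $\mathbb E(\rho\wedge t_0)\le K\kappa$, so $\mathbb P(\rho\ge t_0)\le K\kappa/t_0$. On $\{\rho<t_0\}$ we have $Z_\rho\ge c\kappa^2$.

On this event, integrate (3.11) from $\rho$ until $Z\le\delta$ or until $\sigma$, and use (3.10). For $\delta\in(0,1)$ this gives
$$\mathbb P\Big(\inf_{t_0\le t\le\sigma}Z_t\le\delta\Big)\le\frac{K\kappa}{t_0}+K\,\frac{1+\log(1/\kappa)}{\log(1/\delta)}. \tag{3.12}$$
Since $\kappa$ is arbitrary, the left-hand side tends to zero as $\delta\to0$, uniformly in $\varepsilon$.

*Step 3: little control is spent where $A$ is small.* We use the argument behind Tanaka's formula. For $\eta\in(0,1)$ let $\varphi(b)=\eta\sqrt{\eta^2+b^2}$. Then $|\varphi'|\le\eta$ and $\varphi''>0$. On $\{A\le\eta^2\}$ we have $|B|\le K\eta$, and therefore $\varphi''(B)\ge c$. Itô's formula for $\varphi(B)$ and Step 1 give
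$$\mathbb E\int_0^\sigma\mathbf 1_{\{A\le\eta^2\}}|XB|^2dt\le K\eta .$$
By (3.6), $P\mathbf u=XB+mB\mathbf u+2A\mathbf u_q$. On $\{A\le\eta^2\}$, the squares of the last two terms are bounded by $K\eta^2(|\mathbf u|^2+A|\mathbf u_q|^2)$. Hence
$$\mathbb E\int_0^\sigma\mathbf 1_{\{A\le\eta^2\}}P^2|\mathbf u|^2dt\le K\eta. \tag{3.13}$$
If $Z>\delta$ and $A\le\eta^2\le\delta/2$, then $P^2\ge c\delta$. Letting first $\eta$ and then $\delta$ tend to zero, (3.12) and (3.13) show that
$$\int_{t_0}^{T}\mathbf 1_{\{t\le\sigma,\ A\le\eta^2\}}|\mathbf u|^2dt\longrightarrow0\quad\text{as }\eta\to0, \tag{3.14}$$
in probability and uniformly in $\varepsilon$.

*Step 4: compactness.* This step is in the spirit of [18]. Let $Y$ be the process $(A,B)$ stopped at $\sigma$. It is bounded, and Step 1 gives
$$\mathbb E\int_0^{T-h}|Y_{t+h}-Y_t|^2dt\le K\sqrt h .$$
So $Y$ is bounded in $L^2(\Omega;H^{1/8}(0,T))$, and its laws are tight in $L^2(0,T)$.

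For fixed $\eta$, the process $\mathbf 1_{[0,\sigma]}(-B/2,\varepsilon)/\max(A,\eta^2)$ is therefore tight in $L^2$, and its second component is at most $\varepsilon/\eta^2$. It differs from $\mathbf u\,\mathbf 1_{[0,\sigma]}$ by at most $|\mathbf u|\mathbf 1_{\{t\le\sigma,\,A\le\eta^2\}}$. Both claims follow from (3.14). ∎

### 3.4 Proof of the main result

*Proof of Theorem 3.1.* The functions $V^\varepsilon$ are concave in $m$, because $A\le1$. By (3.2) and Lemma 3.6 they are locally equi-Lipschitz. Fix a sequence $\varepsilon\to0$ along which they converge locally uniformly to some $V^0$, and set $U=V^0+\psi$.

The function $U$ is convex in $m$ and satisfies the inequality of Lemma 3.7. Taking $v=0$ in Lemma 3.4 and passing to the limit, we find that for every strategy
$$V^0(T-t,q_t,m_t)+\int_0^t(q_s^2+u_s^2)\,ds\quad\text{is a submartingale.} \tag{3.15}$$
In particular, $V^0\le V$.

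*Step 1: a limit with at most one experiment.* The laws of $(\boldsymbol\nu^\varepsilon,q^\varepsilon)$ are tight in $C([0,T])$ by (3.9). By Proposition 3.8, those of $\mathbf u^\varepsilon$ are tight in $L^2_{\rm loc}((0,T])$. The quadratic variations of the bounded martingales $m^\varepsilon$ are then equicontinuous in probability on each $[t_0,T]$. So the laws of $m^\varepsilon$ are tight in $C((0,T];[-1,1])$.

By Skorokhod's theorem we may assume that a subsequence converges almost surely to $(\boldsymbol\nu,q,m,(u,0))$. The process $\nu=\nu^1$ is a Brownian motion for the augmented filtration generated by the limit. Stochastic integrals converge in probability when the Brownian motions converge uniformly and the integrands converge in $L^2$, both in probability [8, Lemma 2.1]. Hence the equations in (2.1) hold on $(0,T]$, and $q_0=x$.

The bounded martingale $m$ has a limit $M=m_{0+}$, which is $\mathcal F_0$-measurable and has mean $\mu$. By Lemmas 2.3 and 3.4, for $s>0$,
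$$V^\varepsilon(T,x,\mu)+\psi(\mu)\ge\mathbb E\Big[\int_0^T(q^\varepsilon)^2dt+\psi(m^\varepsilon_s)+\int_s^T(u^\varepsilon)^2dt\Big]-K\varepsilon .$$
Apply Fatou's lemma with $\psi(\pm1)=\infty$, use $\mathbb E\psi(m_s)\ge\mathbb E\psi(M)$, and let $s\to0$. This shows that $|M|<1$ and gives the first inequality in
$$U(T,x,\mu)\ge\mathbb E\psi(M)+\mathbb E\int_0^T(q^2+u^2)\,dt\ge\mathbb E\,U(T,x,M)\ge U(T,x,\mu).$$
The second inequality is (3.15), and the third is Jensen's. All three are therefore equalities.

If $M$ is not constant, equality in Jensen's inequality forces $U(T,x,\cdot)$ to be affine near $\mu$. We have proved:

> $(\ast)$ If $U(T,x,\cdot)$ is not affine on any neighbourhood of $\mu$, then there is a strategy from $(T,x,\mu)$ with $J=V^0(T,x,\mu)=V(T,x,\mu)$.

*Step 2: strict convexity.* For $x\neq0$ this follows from Lemma 3.7. For $x=0$, the idea is that an optimal experiment could be postponed by a time $h$ at a cost $o(h)$. By then $q^2$ is of order $h$, and Lemma 3.7 shows that the experiment loses an amount of order $h$.

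Suppose that $U(T,0,\cdot)$ equals an affine function $\ell$ on a maximal interval $[\bar m-2d,\bar m+2d]$, with $d>0$. This interval lies in $(-1,1)$, because $U\ge\psi$. By $(\ast)$, optimal strategies exist from both endpoints.

For $0<h<T/2$, set $F(q,m)=U(T-h,q,m)-\ell(m)$. By (3.2) and Lemma 3.6, for all $m$,
$$\big|F(q,m)-(U(T,0,m)-\ell(m))\big|\le T(h+q^2),\qquad |F(q,m)-F(q',m)|\le T|q^2-q'^2|. \tag{3.16}$$
Let $s(q)=[F(q,\bar m+d)-F(q,\bar m)]/d$, so that $|s(q)|\le K(h+q^2)$. We claim that
$$F(q,m)\ge F(q,\bar m)+s(q)(m-\bar m)-K(h+q^2)\mathbf 1_{\{m<\bar m+d\}}. \tag{3.17}$$
For $m\ge\bar m+d$ this is convexity. For $m<\bar m+d$ it follows from (3.16) and $U(T,0,\cdot)\ge\ell$.

Take an optimal strategy from $(T,0,\bar m+2d)$. By (3.15) and Lemma 2.3, $0\ge\mathbb EF(q_h,m_h)$. As $h\to0$, we have $m_h\to\bar m+2d$ and
$$\mathbb E(q_h-\nu_h)^2\le h\,\mathbb E\int_0^hu^2dt=o(h).$$
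In particular, $q_h^2/h$ is uniformly integrable. Inserting (3.17) and using (3.16) to replace $q_h$ by $\nu_h$, we get
$$0\ge\mathbb E\big[2F(\nu_h,\bar m+d)-F(\nu_h,\bar m)\big]-o(h).$$
The other endpoint gives the same inequality with $\bar m-d$. Adding the two,
$$o(h)\ge\mathbb E\big[F(\nu_h,\bar m+d)+F(\nu_h,\bar m-d)-2F(\nu_h,\bar m)\big]+\mathbb EF(\nu_h,\bar m).$$
By convexity and Lemma 3.7, the first expectation is at least $c\,\mathbb E[\nu_h^2;|\nu_h|\le1]$, which is of order $h$. By (3.15) with $u=0$, the second is at least $-h^2/2$. This is a contradiction.

Thus $U$ is strictly convex in $m$ for all $(T,x)$. By $(\ast)$, $V^0=V$, and statements 1 and 2 hold. Since the limit is unique, $V^\varepsilon\to V$ locally uniformly.

*Step 3: statement 3.* The derivative bounds pass to the limit from Proposition 3.3, (3.2) and Lemma 3.6. The remaining assertions are proved in Appendix A.

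*Step 4: statement 4.* Fix $\varepsilon<1$ and write $z=(\tau,q,m)$. Let $\tilde u(z)=-|\mathbf u^\varepsilon(z)|$ if $B(z)\ge0$, and $\tilde u(z)=|\mathbf u^\varepsilon(z)|$ otherwise. Put
$$g(z,w)=Aw^2+Bw+C-2\varepsilon|w| .$$
By (3.3), $g(z,\tilde u(z))\le0$.

Starting from $t_0=0$, hold the control $\tilde u(z_{t_k})$ until the first time $t_{k+1}$ at which $g(z_t,\tilde u(z_{t_k}))=\varepsilon$, or until $T$. Since $dy=u\,dq$, this control is a functional of $q$. The drift of $V^\varepsilon(z_t)+\int_0^t(q^2+u^2)\,ds$ is at most $\varepsilon+2\varepsilon|u|\le2\varepsilon+\varepsilon u^2$. With $\zeta=\sup_kt_k$, it follows that
$$(1-\varepsilon)\,\mathbb E\int_0^\zeta(q^2+u^2)\,dt\le V^\varepsilon(T,x,\mu)+2\varepsilon T .$$
So $(q,y)$ has a finite limit at $\zeta$. If $\zeta<T$, the held values are bounded, and the continuity of $g$ prevents the $t_k$ from accumulating. Hence $\zeta=T$, and these strategies are asymptotically optimal as $\varepsilon\to0$.

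Finally, set the control to zero after time $T-1/n$, after $t_n$, or as soon as its size would exceed $n$. Since $\mathbb E\sup_t q_t^2<\infty$, the costs converge as $n\to\infty$. ∎

*Proof of Corollary 3.2.* Lemma 2.3 gives $N^2\mathbb E\theta\le\mathbb E\int_0^\theta(u^N)^2dt\le K$. Hence $\theta\to0$ and $q_\theta\to x$ in probability. As $m_\theta$ has mean $\mu$, its law converges to the uniform law on $\{\mu-r,\mu+r\}$. By (3.15) and Lemma 2.3,
$$J(u^N)+\psi(\mu)\ge\mathbb E\,U(T-\theta,q_\theta,m_\theta)\longrightarrow\tfrac12\big[U(T,x,\mu-r)+U(T,x,\mu+r)\big]>U(T,x,\mu).\qquad∎$$

**Remark 3.9.** By Girsanov's theorem, the cost of uniformly bounded functionals of $q$ is continuous under convergence in Wiener $\times$ Lebesgue measure. The controls in statement 4 can therefore be replaced by bounded functions of finitely many past positions, constant on a deterministic partition. These are tame strategies in the sense of [4]. So $V(T,0,0)$ is the infimum considered there.

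## 4 An explicit solution for long horizons

### 4.1 A candidate

If $a$ is known, the optimal cost is $V_*(T,x)=x^2\tanh T+\log\cosh T$. Let
$$H(m)=-\tfrac{1+m}2\log\tfrac{1+m}2-\tfrac{1-m}2\log\tfrac{1-m}2$$
be the entropy of the belief, so that $H''(m)=-1/(1-m^2)$. For $w=\tau+q^2+2H(m)$ we find
$$A[w]=m^2,\qquad B[w]=2mq,\qquad C[w]=q^2 .$$
The Bellman expression is thus $(mu+q)^2$, and $w$ solves the equation with minimizer $u=-q/m$.

Here $A$ vanishes exactly on $\{m=0\}$. The feedback is unbounded near this set, which has no interior. The next result confirms that $w$ describes the problem for large $T$.

### 4.2 Verification and limit properties

**Theorem 4.1.** *For all $T,x,\mu$,*
$$0\le V(T,x,\mu)-V_*(T,x)\le2H(\mu),\qquad \lim_{T\to\infty}\big[V(T,x,\mu)-V_*(T,x)\big]=2H(\mu).$$
*Moreover, for any choice of optimal strategies,*
$$\lim_{T\to\infty}\mathbb E\int_0^T\big(m_tu_t+q_t\tanh(T-t)\big)^2dt=0 .$$

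*Proof.* Let $k_t=\tanh(T-t)$, and consider a square-integrable control in (3.1). Itô's formula for $H(m)$ gives
$$\mathbb E\int_0^T(1-m^2)|\mathbf u|^2dt=2H(\mu)-2\mathbb EH(m_T),$$
which is an instance of Duncan's identity [9]. Combining it with Itô's formula for $V_*(T-t,q_t)$,
$$\mathbb E\int_0^T(q^2+|\mathbf u|^2)\,dt=V_*(T,x)+\mathbb E\int_0^T\big[(mu+kq)^2+m^2v^2\big]dt+2H(\mu)-2\mathbb EH(m_T). \tag{4.1}$$
In particular, $V\ge V_*$.

For $\delta>0$ use the feedback $\mathbf u=kq\,(-m,\delta)/(m^2+\delta^2)$. It satisfies $|m||\mathbf u|\le|q|$. Hence $\mathbb E\int q^2dt$ and $\mathbb E\int|\mathbf u|^2dt$ are bounded independently of $\delta$. Also $(mu+kq)^2+m^2v^2=\delta^2|\mathbf u|^2$. Apply Lemma 3.4 and (4.1), and let first $\varepsilon$ and then $\delta$ tend to zero. This gives $V\le V_*+2H(\mu)$.

Now take an optimal strategy and put $e=mu+kq$. By (4.1) and the upper bound,
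$$\mathbb E\int_0^Te^2dt\le2\mathbb EH(m_T)\le2\log2 .$$
It remains to prove that $\mathbb EH(m_T)\to0$. The process $\exp(\frac12\int_0^tu^2ds)\sqrt{1-m_t^2}$ is a non-negative local martingale. So it suffices to show that $\int_0^Tu^2dt\to\infty$ in probability.

Fix $L$, and consider the event on which $\int_0^Tu^2dt\le L$ and $\int_0^Te^2dt\le L$. On this event, $\int_0^{T-1}q^2dt\le L':=4L/\tanh^21$. Hence $q_t^2\le L'$ for some $t\in[T-2,T-1]$, and Itô's formula for $q^2$ gives
$$T-2\le L'+2\sqrt{LL'}+2\sup_{t\le T-1}\Big|\int_0^tq\,d\nu\Big|.$$
Stopped when its quadratic variation reaches $L'$, the stochastic integral is bounded in $L^2$ uniformly in $T$. The probability of the event therefore tends to zero. Since $\mathbb P(\int_0^Te^2dt>L)\le2\log2/L$ and $L$ is arbitrary, the claim follows. ∎

**Remark 4.2.** The motivation in [5] is to minimize the worst-case regret over $a=\pm1$. For $\mu=0$, the map $(u,m)\mapsto(-u,-m)$ exchanges the two conditional costs. Tossing a fair coin between an optimal strategy and its mirror image makes them equal. The minimal worst-case additive regret is therefore attained in the wide sense. It equals $V(T,x,0)-V_*(T,x)$, which is at most $2\log2$ and converges to $2\log2$.

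## 5 Conclusions

For linear-quadratic control with an unknown control direction, we have shown that instantaneous learning is never optimal and that a square-integrable wide-sense optimal control always exists. The region of infinite control conjectured in [5] is absent. What remains of it is a null set near which the feedback may be unbounded, as the stationary law $u=-q/m$ illustrates. We have not addressed the uniqueness of the optimal control, or whether it can be generated from the observations and independent coin flips alone.

## A Appendix

*Proof of Proposition 3.3.* Let $f_n$ be smooth and even, with compactly supported derivative, such that $0\le f_n\le q^2$, $f_n''\le2$, and $f_n=q^2$ on $[-n,n]$. Set $\bar C=n+1+\sup f_n$ and $\mathcal K=[-N,N]\times[\varepsilon,N]$, where $N=\bar C(\bar C+1)/\varepsilon^2$.

For $\tau\le n$, define
$$V_n(\tau,q,m)=\inf\ \mathbb E\int_0^\tau\Big(\tfrac{1+m}2L^+_t+\tfrac{1-m}2L^-_t\Big)\Big(f_n(q+W^1_t)+u_t^2+(v_t-\varepsilon)^2\Big)dt .$$
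The infimum is over filtered spaces with a planar Brownian motion $\mathbf W$ and a $\mathcal K$-valued progressive control $\mathbf u$, and $L^\pm$ is the stochastic exponential of $\pm\int\mathbf u\cdot d\mathbf W$.

From this formula, $V_n$ is concave in $m$, even in $q$ and non-decreasing in $\tau$, and $V_n-\tau q^2$ is concave in $q$. The control $(0,\varepsilon)$ gives $0\le V_n\le\tau q^2+\tau^2/2$.

By Girsanov's theorem, $V_n$ is the value of (3.1) with controls in $\mathcal K$ and with $f_n$ in place of $q^2$. In the variables $(q,y)$, the control set is compact, the data are smooth with bounded derivatives, and the diffusion is uniformly non-degenerate. Such a Bellman equation has a bounded $C^{1,2}$ solution [13, Thm. IV.4.2]. This solution equals $V_n$ by the usual verification argument, since non-degenerate equations with bounded Borel coefficients have weak solutions [15, Thm. 2.6.1].

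Thus, with $A=A[V_n]\le1$ and $B=B[V_n]$,
$$\min_{\mathbf u\in\mathcal K}\{A|\mathbf u|^2+Bu-2\varepsilon v\}=-C_n,\qquad C_n:=\tfrac12(V_n)_{qq}+f_n+\varepsilon^2-(V_n)_\tau\le\min(\Lambda,\bar C).$$
Testing with $(0,\bar C/\varepsilon)$ gives $A\ge\varepsilon^2/\bar C$. Testing with $(\pm1,\varepsilon)$ gives $|B|\le\bar C+1$. So the unconstrained minimizer $(-B/2,\varepsilon)/A$ lies in $\mathcal K$, and $AC_n=B^2/4+\varepsilon^2$.

The bounds (3.2) now hold for $V_n$ on $\{|q|\le n\}$. On each compact set, the minimizers stay in a box independent of $n$. There $V_n$ solves, for large $n$, one fixed uniformly parabolic Bellman equation, whose nonlinearity is smooth on $\{A>0\}$. The interior Evans–Krylov estimate [16] bounds $V_n$ in $C^{2+\beta}_{\rm loc}$ for some $\beta>0$, and Schauder estimates bound all higher derivatives. A subsequence converges in $C^\infty_{\rm loc}$, and its limit is $V^\varepsilon$. ∎

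*Completion of the proof of Theorem 3.1, statement 3.* Let $\chi(\tau,q,y)$ be smooth, with compact support in $\{\tau>0\}$ and on one side of $\{q=0\}$. Integrals are over $(\tau,q,y)$, and $A,B,C,\mathbf u$ refer to $V^\varepsilon$. Let $X_1A=A_q+uA_y$ be the first component of $XA$.

*(a) We have $\int\chi^2|XA|^2\le K$.* Apply $\frac12\partial_{yy}+m\partial_y$ to $V^\varepsilon_\tau=\frac12V^\varepsilon_{qq}+q^2+\varepsilon^2-C$. This gives
$$2A_\tau=A_{qq}-\cosh^{-2}y\,\big(\cosh^2y\;C_y\big)_y .$$
Multiply by $A\chi^2\cosh^2y$ and integrate by parts:
$$\int\chi^2\cosh^2y\,(A_q^2-A_yC_y)\le K+2\int\chi\chi_y\cosh^2y\;AC_y .$$
From $AC=B^2/4+\varepsilon^2$ and (3.5), we have $C_y=-u(2A_q+S)-|\mathbf u|^2A_y$. Therefore
$$A_q^2-A_yC_y=|XA|^2+S\,X_1A-(P-mB)A_q .$$
Similarly,
$$AC_y=\tfrac14(B^2)_y-A\mathbf u\cdot XA-\tfrac12BA_q .$$
Now $PA_q=(PA)_q-\Gamma A$ and $BA_q=\frac14(B^2)_y-\frac12BS$. These terms and $(B^2)_y$ have bounded integrals against fixed test functions. Since $S$ and $A\mathbf u$ are locally bounded, we get $\|\chi XA\|_2^2\le K+K\|\chi XA\|_2$, which proves (a).

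*(b) We have $A[V]>0$ almost everywhere.* Identity (3.5) reads $A_q+(uA)_y=-S/2$. For smooth $g$, it follows that
$$(Ag(A))_q+(uAg(A))_y=-\tfrac12g(A)(P-mB)+Ag'(A)\,X_1A .$$
For small $\eta$, choose $0\le g\le1$ with $g=1$ on $(0,\eta^2]$, $g=0$ on $[\eta,\infty)$, and $|Ag'(A)|\le2/\log(1/\eta)$. Where $g(A)\ne0$, we have $A\le\eta$ and $|B|=2|uA|\le K\sqrt\eta$. On the support of $\chi$, the function $P$ has constant sign and $|P|\ge c$. Testing against $\chi^2$ and using (a),
$$\int\chi^2\mathbf 1_{\{A\le\eta^2\}}\le\frac K{\log(1/\eta)} .$$
Let $E=\{A[V]=0\}$. The bounded non-negative functions $A$ converge weakly-$*$ to $A[V]$. So $\int_E\chi^2A\to0$, and hence $\int_E\chi^2\le K/\log(1/\eta)$ for every small $\eta$. Thus $E$ is a null set.

*(c) The equation holds almost everywhere.* Take $v=0$ in (3.3) and pass to the weak limit. This gives $C[V]\ge B[V]^2/(4A[V])$ almost everywhere.

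For the converse, the bounds on its derivatives imply that $V$ has a second-order parabolic Taylor expansion at almost every point $z$ [16, Appendix 2]. Take such a point with $A[V](z)>0$. Perturb the Taylor polynomial slightly, to a function $\varphi$ with $A[\varphi](z)>0$ such that $V-\varphi$ has a strict minimum at $z$ in a backward cylinder.

Then $V^\varepsilon-\varphi$ has minima at points $z_\varepsilon\to z$. At these points, parabolicity and (3.3) give
$$A[\varphi]|\mathbf u|^2+B[\varphi]u+C[\varphi]\le2\varepsilon v .$$
Minimizing over $\mathbf u$ shows that $C[\varphi]\le(\frac14B[\varphi]^2+\varepsilon^2)/A[\varphi]$ at $z_\varepsilon$. Let $\varepsilon\to0$ and remove the perturbation. ∎
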